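\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[On the complexity of Gr\"obner's problem]{On the complexity of Gr\"obner's problem for monomial projections of Veronese varieties.}
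\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a set $\Omega$ of monomials of degree $d$ in $n+1$ variables, let $X_\Omega$ be the projective variety that they parameterize. Gr\"obner's problem asks when $X_\Omega$ is arithmetically Cohen-Macaulay (aCM). We attach to every bipartite graph a set of cubic monomials whose variety is aCM exactly when the independence complex of the graph is acyclic. We deduce that, in every characteristic, Gr\"obner's problem is $\PSPACE$-complete for each fixed $d\geq 3$. We prove that it is $\Pi_2^p$-complete for each fixed $n\geq 1$, and for surfaces parameterized by smooth monomial Togliatti systems. In fixed codimension we solve it in polynomial time, and we show that the existence of an aCM member in a linear family is nevertheless undecidable. Finally, we prove that almost all minimal monomial Togliatti systems in three variables with a given number $r\geq 6$ of generators parameterize aCM surfaces.
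\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

In 1965 \cite{Gro}, Wolfgang Gr\"obner showed that Veronese varieties are arithmetically Cohen-Macaulay (aCM) while their projections need not be, and he asked which projections keep the property. A \emph{monomial projection} of the Veronese variety $V_{n,d}$ is the variety $X_\Omega\subset\PP^{r-1}$ parameterized by a set $\Omega$ of $r$ monomials of degree $d$ in $x_0,\dots,x_n$. Determining the sets $\Omega$ for which $X_\Omega$ is aCM is known as \emph{Gr\"obner's problem}.

Explicit answers have been found in a number of cases. The projections from one, two and three coordinate points were classified by Schenzel \cite{Sch}, Trung \cite{Tru} and Hoa \cite{Hoa}. Curves in $\PP^3$ were treated in \cite{BSV}, and all varieties of codimension two in \cite{PS}. Hochster \cite{Hoc} proved that normality of the coordinate ring is sufficient. In \cite{CMM}, Colarte, Mezzetti and Mir\'o-Roig proved that the invariant monomials of degree $d$ of a diagonal cyclic group of order $d$ parameterize an aCM variety. Their motivation came from \emph{Togliatti systems}, the artinian ideals that relate the weak Lefschetz property to Laplace equations \cite{MMO}. They asked which monomial Togliatti systems in three variables give aCM surfaces \cite[Problem 5.1]{CMM}.

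There are also general criteria \cite{GSW}, \cite{TH}, and algorithms for large classes of projections \cite{BEN}, \cite{HS}. These require a search through the semigroup generated by $\Omega$, or a Gr\"obner basis, and they do not give a condition that can be read off from the exponents. In this paper we determine to what extent such a condition can exist. We regard Gr\"obner's problem as a decision problem, whose input is the list of exponents written in binary. Testing normality is known to be $\mathsf{coNP}$-complete \cite{Pap}, but we know of no earlier result on the complexity of the Cohen-Macaulay property of semigroup rings.

Our first result concerns cubics. Let $G$ be a bipartite graph with edge ideal $I(G)\neq 0$, let $x_0,t$ be two new variables, and let $\Omega_G$ be the set of cubic monomials in the ideal $(t^3,x_0^2)+I(G)$. Theorem \ref{thm:cubics} states that
$$X_{\Omega_G}\ \text{is aCM}\quad\Longleftrightarrow\quad\text{the independence complex of $G$ is acyclic.}$$
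Trung and Hoa \cite{TH} had already used simplicial homology to show that the aCM property of a toric variety can depend on the characteristic. Here the degree is $3$, and the number of monomials is polynomial in the size of $G$, although the complex may have exponentially many facets. This leads to our main result: \emph{Gr\"obner's problem is $\PSPACE$-complete, already for $d=3$} (Theorem \ref{thm:pspace}). Unless $\NP=\PSPACE$, neither the aCM projections of $V_{n,3}$ nor the remaining ones can be characterized by certificates that are checkable in polynomial time.

Next we fix the other parameters. For each fixed $n\geq 1$ the problem is $\Pi_2^p$-complete (Theorem \ref{thm:pi2}); in particular this holds for monomial curves. For each fixed codimension it can be solved in polynomial time, with no restriction on $n$ and $d$ (Theorem \ref{thm:codim}). The classical answers, however, describe whole families whose exponents depend linearly on parameters. We prove, with no hypothesis on complexity classes, that no algorithm decides whether such a family has an aCM member, even when the dimension and the codimension have suitable fixed values (Theorem \ref{thm:undecidable}).

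Finally, we give two answers to the question of \cite{CMM}. For monomial Togliatti systems, even smooth ones, it is $\Pi_2^p$-complete, and thus as hard as Gr\"obner's problem for all surfaces (Theorem \ref{thm:togliatti-hard}). For \emph{minimal} systems with a fixed number $r\geq 6$ of generators, the surface is aCM in all but a fraction $O(1/d)$ of the cases (Theorem \ref{thm:almost-all}). We do not treat the case $d=2$ of Gr\"obner's problem, and we do not classify the exceptional minimal systems.

\vspace{0.3cm}
The paper is arranged as follows. Section \ref{sec:prelim} collects the known results that we use. Sections \ref{sec:degree}, \ref{sec:dimension} and \ref{sec:codim} deal with projections of fixed degree, dimension and codimension, respectively. Section \ref{sec:togliatti} is devoted to Togliatti systems.

\vskip 4mm\noindent{\bf Notation.} We fix an algebraically closed field $k$. Its characteristic is arbitrary, except in statements on Togliatti systems, where it is zero. We write $\N=\{0,1,2,\dots\}$ and identify a monomial $x^a$ with its exponent vector. Vectors are compared componentwise, and $|a|$ is the sum of the entries of $a$. The set of monomials of degree $d$ in $x_0,\dots,x_n$ is $\cM_{n,d}$. A simplicial complex is \emph{acyclic} if all its reduced homology groups over $k$ vanish.

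%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries.}\label{sec:prelim}

We begin with two standard tests for the Cohen-Macaulay property of semigroup rings. Then we recall the vanishing theorems for toric varieties, the definition of Togliatti systems, and three results from complexity theory.

\subsection{Semigroup rings and toric varieties}
Let $\Omega\subset\cM_{n,d}$ have $r$ elements. We denote by $\N\Omega$ the semigroup that it generates and by $k[\Omega]$ the homogeneous coordinate ring of $X_\Omega$. We call $\Omega$ \emph{artinian} if it contains $x_0^d,\dots,x_n^d$. The following is a form of the criterion of \cite{GSW}.

\begin{lemma}\label{lem:least}
Let $\Omega$ be artinian. Then $X_\Omega$ is aCM if and only if every congruence class of elements of $\N\Omega$ modulo $d\ZZ^{n+1}$ has a least element.
\end{lemma}
\begin{proof}
The ring $k[\Omega]$ is Cohen-Macaulay if and only if it is free over $k[x_0^d,\dots,x_n^d]$. The congruence classes decompose it into a direct sum of modules, each isomorphic to a monomial ideal. Such an ideal is free if and only if it is principal.
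\end{proof}

For arbitrary $\Omega$, let $A$ be the matrix whose columns are the elements of $\Omega$. The codimension of $X_\Omega$ is $c=r-\operatorname{rank}A$. We view $k[\Omega]$ as a quotient of $S=k[w_1,\dots,w_r]$. For $u\in\ZZ^r$ with $Au\in\N\Omega$, let $\Delta_u$ be the simplicial complex on $\{1,\dots,r\}$ generated by the supports of the vectors $v\in\N^r$ with $Av=Au$.

\begin{proposition}\label{prop:tor}
\begin{itemize}
\item[(i)] $\Tor_i^S(k[\Omega],k)_{Au}\cong\widetilde H_{i-1}(\Delta_u)$. In particular, $X_\Omega$ is aCM if and only if $\widetilde H_c(\Delta_u)=0$ for all $u\in\N^r$.
\item[(ii)] If $u\in\N^r$ and $\Delta_u$ is not acyclic, then $|u|\leq r^3d^r$.
\end{itemize}
\end{proposition}
\begin{proof}
For (i), see \cite[Theorem 9.2]{MS}. The minors of $A$ have absolute value at most $d^r$. By \cite[Theorem 4.7]{Stu}, the initial ideals of the ideal of $X_\Omega$ are therefore generated in degree at most $r^2d^r$. Now (ii) follows from the Taylor resolution and the semicontinuity of Betti numbers.
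\end{proof}

\begin{theorem}\label{thm:vanishing}
Let $D$ be a nef torus-invariant Cartier divisor on a normal projective toric variety $Y$, and let $P_D$ be its polytope. The lattice points of $P_D$ give a basis of $H^0(Y,D)$. Moreover, $H^i(Y,D)=0$ for $i>0$, and $H^i(Y,-D)=0$ for $i\neq\dim P_D$.
\end{theorem}
\begin{proof}
See \cite[Proposition 4.3.3, Theorems 9.2.3 and 9.2.7]{CLS}. The proofs are combinatorial and hold in every characteristic.
\end{proof}

\subsection{Togliatti systems}
An artinian set $\Omega\subset\cM_{2,d}$ with at most $d+1$ elements is a \emph{monomial Togliatti system} if the ideal that it generates fails the weak Lefschetz property in degree $d-1$. By \cite[Theorem 3.2]{MMO}, this means that $\Omega$ becomes linearly dependent on a general line. After rescaling the variables we may take the line $x_0+x_1+x_2=0$. The system is \emph{minimal} if no proper subset of $\Omega$ is a Togliatti system, and it is \emph{smooth} if the variety parameterized by $\cM_{2,d}\setminus\Omega$ is smooth.

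\subsection{Complexity classes}
The class $\PSPACE$ consists of the problems that can be solved in polynomial space. A problem is in $\Pi_2^p$ if its negative instances are recognized in nondeterministic polynomial time with an $\NP$ oracle. One has $\NP\cup\mathsf{coNP}\subset\Pi_2^p\subset\PSPACE$. Completeness refers to polynomial-time many-one reductions; see \cite{AB}.

\begin{theorem}\label{thm:facts}
\begin{itemize}
\item[(i)] The rank over $k$ of an $N\times N$ matrix with entries $0,\pm1$ can be computed in working space polynomial in $\log N$.
\item[(ii)] Given $\alpha\in\N^p$, $\beta\in\N^q$ and $\tau\in\N$, it is $\Pi_2^p$-complete to decide whether for every $\xi\in\{0,1\}^p$ there is $\eta\in\{0,1\}^q$ with $\alpha\cdot\xi+\beta\cdot\eta=\tau$.
\item[(iii)] Fix $p$ and $q$. Given a rational polyhedron $P\subset\RR^p$ and an integral system of inequalities $My+M'z\leq b$, one can decide in polynomial time whether the system has a solution $z\in\ZZ^q$ for every $y\in P\cap\ZZ^p$.
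\end{itemize}
\end{theorem}
\begin{proof}
See \cite{Mul} and \cite{BCP} for (i). The problem in (ii) is the complement of the generalized subset sum problem of \cite{BKLPR}. For (iii), see \cite{Kan} and \cite{ES}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monomial projections of fixed degree.}\label{sec:degree}

In this section we construct the cubic projections attached to bipartite graphs, and we use them to prove the main theorem.

Let $G$ be a bipartite graph on the vertices $1,\dots,m$ with at least one edge. Its independence complex $\Ind(G)$ consists of the sets of vertices that contain no edge. In $R=k[x_0,\dots,x_m]$ we consider the ideal
$$I=(x_0^2)+(x_ux_v\mid uv\ \text{is an edge of}\ G).$$
We take a new variable $t$, and we let $\Omega_G$ be the set of monomials of degree $3$ in the ideal $(t^3)+IR[t]$. Let $\Delta\subset\RR^{m+1}$ be the convex hull of the unit vectors $e_0,\dots,e_m$, and let $\Pi$ be the convex hull of the quadratic monomials in $I$.

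\begin{lemma}\label{lem:normal}
For $i,j\geq 0$, the lattice points of $i\Delta+j\Pi$ are the monomials of degree $i+2j$ in $I^j$.
\end{lemma}
\begin{proof}
These monomials clearly lie in $i\Delta+j\Pi$. Conversely, a lattice point $a$ of this polytope satisfies $|a|=i+2j$ and
$$a\geq 2\lambda_0e_0+\sum_{uv}\lambda_{uv}(e_u+e_v),$$
where $uv$ runs over the edges and the real numbers $\lambda_0,\lambda_{uv}\geq 0$ add up to $j$. The incidence matrix of a bipartite graph is totally unimodular. So the maximum of $\sum\nu_{uv}$, subject to $\nu\geq 0$ and $\sum\nu_{uv}(e_u+e_v)\leq a$, is attained at an integral vector $\nu$. This maximum is at least $j-\lambda_0$, hence at least $j-\lfloor\lambda_0\rfloor$. Since also $a_0\geq2\lfloor\lambda_0\rfloor$, we get $x^a\in I^j$.
\end{proof}

\begin{theorem}\label{thm:cubics}
The variety $X_{\Omega_G}$ is aCM if and only if $\Ind(G)$ is acyclic.
\end{theorem}
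\begin{proof}
Set $B=k[I_3]$, so that $k[\Omega_G]=B[tI_2,t^3]$. For $a\geq 0$, consider the finitely generated $B$-module
$$M_a=(I_2)^aB=\bigoplus_{j\geq0}(I^{j+a})_{3j+2a}.$$
The $j$th summand of $M_{a+3}$ is contained in the $(j+2)$nd summand of $M_a$. Thus $M_{a+3}\subset M_a$, and
$$k[\Omega_G]=M_0[t^3]\oplus tM_1[t^3]\oplus t^2M_2[t^3]$$
as a module over the polynomial ring $B[t^3]$. Hence $X_{\Omega_G}$ is aCM if and only if $M_0$, $M_1$ and $M_2$ are maximal Cohen-Macaulay $B$-modules.

Let $Y$ be the normal toric variety of the polytope $\Delta+\Pi$. It has dimension $m$. The summands $\Delta$ and $\Pi$ define nef Cartier divisors $H$ and $Q$ on $Y$, and $H+Q$ is ample. By Lemma \ref{lem:normal} and Theorem \ref{thm:vanishing},
\begin{equation}\label{eq:sections}
H^0(Y,iH+jQ)=(I^j)_{i+2j}\qquad(i,j\geq0).
\end{equation}
In particular $B$ is the section ring of $H+Q$. Put $D_{a,j}=jH+(j+a)Q$, for $a\in\{0,1,2\}$ and $j\in\ZZ$. We compute $H^i(Y,D_{a,j})$ for $i<m$.

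\vspace{0.1cm}
\noindent\underline{Case 1}: $j\geq0$. The divisor $D_{a,j}$ is nef, so it has no higher cohomology. Its sections form the $j$th summand of $M_a$.

\vspace{0.1cm}
\noindent\underline{Case 2}: $j<0$ and $j+a\leq0$. The divisor $-D_{a,j}$ is nef, and its polytope contains a translate of $\Delta$. So $H^i(Y,D_{a,j})=0$ for all $i<m$.

\vspace{0.1cm}
\noindent\underline{Case 3}: $a=2$ and $j=-1$. This is the only remaining case, and $D_{2,-1}=Q-H$. Let $\pi\colon Y\to\PP^m$ be the morphism defined by $H$. For $l\gg0$ we have
$$H^0(\PP^m,R^i\pi_*\cO_Y(Q)\otimes\cO(l))=H^i(Y,Q+lH).$$
The right-hand side vanishes for $i>0$, and it equals $I_{l+2}$ for $i=0$ by \eqref{eq:sections}. Therefore $\pi_*\cO_Y(Q)=\widetilde I(2)$ and the higher direct images vanish. Using the projection formula and $I_1=0$, we obtain
$$H^i(Y,Q-H)\cong H^i(\PP^m,\widetilde I(1))\cong H^i_\mm(R/I)_1\qquad(0\leq i<m).$$
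Let $E$ be the Stanley-Reisner ring of $\Ind(G)$. As a module over $k[x_1,\dots,x_m]$, we have $R/I=E\oplus x_0E\cong E\oplus E(-1)$. By Hochster's formula \cite[Theorem 13.13]{MS}, $H^i_\mm(E)_1=0$ and $H^i_\mm(E)_0\cong\widetilde H^{i-1}(\Ind(G))$. Hence
$$H^i(Y,Q-H)\cong\widetilde H^{i-1}(\Ind(G))\qquad(0\leq i<m).$$
This group is zero for $i=0$, because $\Ind(G)$ has a vertex.

\vspace{0.1cm}
The three cases show that $M_a=\bigoplus_{j\in\ZZ}H^0(Y,D_{a,j})$. So $M_a$ is maximal Cohen-Macaulay if and only if $H^i(Y,D_{a,j})=0$ for $0<i<m$ and all $j$. This always holds for $a=0,1$. Since $\dim\Ind(G)\leq m-2$, it holds for $a=2$ exactly when $\Ind(G)$ is acyclic.
\end{proof}

\begin{example}
If $G$ is a single edge, then $\Ind(G)$ consists of two points. So the threefold in $\PP^8$ parameterized by
$$t^3,\ tx_0^2,\ tx_1x_2,\ x_0^3,\ x_0^2x_1,\ x_0^2x_2,\ x_0x_1x_2,\ x_1^2x_2,\ x_1x_2^2$$
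is not aCM. Adding an isolated vertex to $G$ turns $\Ind(G)$ into a cone. Hence the two further monomials $x_0^2x_3$ and $x_1x_2x_3$ give an aCM fourfold in $\PP^{10}$.
\end{example}

To apply Theorem \ref{thm:cubics} we need a way of prescribing the homology of $\Ind(G)$. Let $K$ be a simplicial complex on a finite set $U$, and let $\cT$ be a family of subsets of $U$. We denote by $C(K,\cT)$ the quotient of the augmented chain complex of $K$ by the span of the faces that are disjoint from some member of $\cT$. Its basis consists of the faces that meet every member of $\cT$. We denote by $K^\cT$ the complex on $U\sqcup\cT$ whose faces are the sets $F\sqcup\mathcal S$, where $F\in K$ and all members of $\mathcal S\subset\cT$ are disjoint from $F$.

We say that a family $\cN$ \emph{defines} a complex if the faces of the complex are the sets that contain no member of $\cN$. Part (ii) of the next lemma is a known consequence of Alexander duality; compare \cite[Section 6]{NR}.

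\begin{lemma}\label{lem:cancel}
\begin{itemize}
\item[(i)] $K^\cT$ is acyclic if and only if $C(K,\cT)$ is exact.
\item[(ii)] Let $\Sigma$ be the complex on a finite set $W$ defined by a nonempty family $\cN$ of nonempty sets. Let $G$ be the bipartite graph on $W\sqcup\cN$ that joins each member of $\cN$ to its elements. Then $\Ind(G)$ is acyclic if and only if $\Sigma$ is acyclic.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The faces $F\sqcup\mathcal S$ in which $F$ is disjoint from some member of $\cT$ span a subcomplex of the augmented chain complex of $K^\cT$, with quotient $C(K,\cT)$. Filter this subcomplex by the cardinality of $F$. Each $F$ contributes a shift of the augmented chain complex of the nonempty simplex $\{T\in\cT\mid T\cap F=\emptyset\}$. So the subcomplex is exact.

(ii) We have $\Ind(G)=K^\cN$, where $K$ is the full simplex on $W$. A set meets every member of $\cN$ if and only if its complement is a face of $\Sigma$. Taking complements identifies $C(K,\cN)$ with the augmented cochain complex of $\Sigma$, up to signs and renumbering. Now apply (i).
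\end{proof}

\begin{corollary}
For every finite set of primes there is a set $\Omega$ of cubic monomials such that $X_\Omega$ fails to be aCM exactly in those characteristics.
\end{corollary}
\begin{proof}
Attach a disc to a circle by a map whose degree is the product of the primes. Apply Lemma \ref{lem:cancel}(ii) and Theorem \ref{thm:cubics} to a triangulation of this space that is not a simplex.
\end{proof}

Rudolph \cite{Rud} proved, by methods of quantum complexity, that it is $\PSPACE$-complete to decide whether a given homology group of a clique complex vanishes in characteristic zero. We need a variant for all homology groups at once and for all characteristics, so we include a proof. Simulating a machine by changing one bit at a time is a standard device; see \cite{GKMP}.

\begin{proposition}\label{prop:acyclic}
It is $\PSPACE$-hard to decide whether $\Ind(G)$ is acyclic, for a bipartite graph $G$ with at least one edge.
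\end{proposition}
\begin{proof}
Fix a deterministic machine that decides a language in polynomial space, and an input. We first translate acceptance into a question on a forest, and then we describe the forest by a short list of sets.

\vspace{0.1cm}
\noindent\underline{Step 1}. We encode a configuration of the machine, together with a counter whose range exceeds the running time, by a string of bits of polynomial length. We define a map $\Phi$ on all strings of this length. If the counter is not at its maximum, $\Phi$ increases it and performs one step of the machine, leaving halting or meaningless configurations unchanged. If the counter is at its maximum, $\Phi$ replaces every accepting configuration by one fixed accepting configuration, and anything else by one fixed rejecting configuration. Every orbit of $\Phi$ ends in one of two fixed points $\xi^+$, $\xi^-$. The orbit of the initial string $\xi^0$ ends in $\xi^+$ if and only if the input is accepted. We construct in polynomial time a Boolean circuit for $\Phi$ in which every gate has at most two arguments and every output is a gate.

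\vspace{0.1cm}
\noindent\underline{Step 2}. We take $s\geq4$ cells, numbered $1,\dots,s$, each holding a bit. The first cells correspond to the gates, in an order in which they can be evaluated. The remaining cells form the \emph{register}, which holds the argument of $\Phi$. For $z\in\{0,1\}^s$ we define $f_i(z)$ as follows. If cell $i$ is a gate, $f_i(z)$ is the value of this gate on the contents of its argument cells. If cell $i$ is in the register, $f_i(z)$ is the content of the corresponding output gate. Thus $f_i$ reads at most two cells, and it does not read cell $i$. Performing the assignments $z_i:=f_i(z)$ for $i=1,\dots,s$ applies $\Phi$ to the register. Let $z^0,z^+,z^-$ be the vectors with registers $\xi^0,\xi^+,\xi^-$ and with correctly evaluated gates.

Let $\Gamma$ be the graph with vertex set $\{0,1\}^s\times\ZZ/s\ZZ$ and with edges
$$\begin{array}{ll}
\{(z,i),(z',i)\} & \text{if $z$ and $z'$ differ exactly in cell $i$},\\[2pt]
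\{(z,i),(z,i+1)\} & \text{if $z_i=f_i(z)$}.
\end{array}$$
The \emph{successor} of $(z,i)$ is $(z,i+1)$ if $z_i=f_i(z)$. Otherwise it is the vertex obtained by changing $z_i$. Since $f_i$ does not read cell $i$, joining a vertex to its successor gives a bijection between vertices and edges. By Step 1, following successors leads from any vertex to one of the two cycles $\{z^\pm\}\times\ZZ/s\ZZ$, and the two ends of an edge lead to the same cycle. So $\Gamma$ has two connected components, each with as many edges as vertices.

We delete one edge from each of the two cycles and obtain a forest $\Gamma'$ with two trees. We mark the vertices $(z^0,1)$ and $(z^-,2)$. The input is accepted if and only if the marked vertices lie in different trees.

\vspace{0.1cm}
\noindent\underline{Step 3}. Let $U$ be the disjoint union of the \emph{blocks} $\{b_{i,0},b_{i,1}\}$, for $1\leq i\leq s$, and $\{p_1,\dots,p_s\}$. We identify a vertex $(z,i)$ with the set $\{b_{1,z_1},\dots,b_{s,z_s},p_i\}$, and an edge with the union of its ends. Let $K$ be the complex on $U$ defined by the following sets:
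\begin{itemize}
\item[(a)] $\{b_{i,0},b_{i,1},p_j\}$, for $j\neq i$;
\item[(b)] $\{p_i,p_j\}$, for $j\not\equiv i-1,i,i+1\pmod s$;
\item[(c)] $\{p_i,p_{i+1}\}\cup\{b_{j,z_j}\mid j=i\ \text{or $f_i$ reads cell $j$}\}$, for each choice of these at most three bits $z_j$ with $z_i\neq f_i(z)$;
\item[(d)] the two deleted edges.
\end{itemize}
Let $F$ be a face of $K$ that meets every block. If $F$ contains only one $p_i$, then by (a) it is a vertex or an edge of the first kind. Otherwise, by (b) and $s\geq4$, it contains exactly two, and they are consecutive. Then (a), (c) and (d) show that $F$ is an edge of $\Gamma'$ of the second kind. Conversely, all vertices and edges of $\Gamma'$ are faces of $K$.

Let $\cT$ consist of the blocks and of the complements in $U$ of the two marked vertices. Then $C(K,\cT)$ has two nonzero terms. Up to the signs of the entries, its differential is the incidence matrix of $\Gamma'$ with the marked vertices removed. If each tree contains a marked vertex, we match every edge with its end farther from the mark, and we see that the matrix is triangular with diagonal entries $\pm1$. If a tree contains no marked vertex, it gives a direct summand with more vertices than edges. So $C(K,\cT)$ is exact if and only if the input is accepted.

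The complex $K^\cT$ is defined by the sets (a)--(d) and the pairs $\{u,T\}$ with $u\in T\in\cT$. This list can be written down in polynomial time, and Lemma \ref{lem:cancel} provides the required graph.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:pspace}
Deciding whether a monomial projection $X_\Omega$ of $V_{n,d}$ is aCM is $\PSPACE$-complete. The same is true for each fixed $d\geq3$.
\end{theorem}
\begin{proof}
The set $\Omega_G$ has at most $(m+2)^3$ elements. So Theorem \ref{thm:cubics} and Proposition \ref{prop:acyclic} give hardness for $d=3$. Multiplying all monomials by $t^{d-3}$ does not change the variety, and this gives hardness for $d>3$.

For the upper bound we run through the vectors $u\in\N^r$ with $|u|\leq r^3d^r$ and test whether $\widetilde H_c(\Delta_u)=0$, as in Proposition \ref{prop:tor}. Each $u$ has polynomially many digits. Whether a given set is a face of $\Delta_u$ is a question in $\NP$, so any entry of a boundary matrix of $\Delta_u$ can be computed in polynomial space. These matrices have at most $2^r$ rows and columns. By Theorem \ref{thm:facts}(i) we can find their ranks in polynomial space, recomputing each entry when it is needed.
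\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monomial projections of fixed dimension.}\label{sec:dimension}

We now fix $n$ and let $d$ grow. We show that the aCM property of a monomial curve can express an inclusion between two iterated sumsets, and that no larger fixed value of $n$ gives a harder problem. For a subset $U$ of a semigroup, $hU$ denotes the set of sums of $h$ elements of $U$, with repetitions allowed.

Let $\mathcal A\subset\{0,\dots,d\}$ contain $0$, $1$ and $d$. We write $\Omega_{\mathcal A}=\{x_0^{d-a}x_1^a\mid a\in\mathcal A\}$ and denote by $C_{\mathcal A}$ the corresponding curve. For $N\in\N$, let $\ell(N)$ be the least number of summands needed to write $N$ as a sum of elements of $\mathcal A$.

\begin{lemma}\label{lem:coins}
$C_{\mathcal A}$ is aCM if and only if $\ell(N+d)=\ell(N)+1$ for all $N\in\N$.
\end{lemma}
\begin{proof}
We have $\N\Omega_{\mathcal A}=\{(jd-N,N)\mid N\in\N,\ j\geq\ell(N)\}$. Fix $0\leq N_0<d$. The only possible least element of the class $N\equiv N_0\pmod d$ is $(\ell(N_0)d-N_0,N_0)$. It is a least element if and only if $\ell(N_0+id)\geq\ell(N_0)+i$ for all $i\geq0$. The opposite inequality always holds, because $d\in\mathcal A$. We conclude by Lemma \ref{lem:least}.
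\end{proof}

\begin{proposition}\label{prop:curve}
Let $h\geq2$, and let $U,V\subset\{0,\dots,M\}$ be nonempty sets with $0,1\in V$. Put
$$q=(h+M)M,\qquad d=hq,\qquad\mathcal A=V\cup(q+U)\cup\{d\}.$$
Then $C_{\mathcal A}$ is aCM if and only if $hU\subset(h-1)V$.
\end{proposition}
\begin{proof}
Assume that $C_{\mathcal A}$ is aCM and take $N\in hU$. Then $N+d$ is a sum of $h$ elements of $q+U$, so $\ell(N)\leq h-1$ by Lemma \ref{lem:coins}. Since $N\leq hM<q$, only elements of $V$ can occur in an expression of $N$. As $0\in V$, we get $N\in(h-1)V$.

Conversely, assume the inclusion. By Lemma \ref{lem:coins}, it suffices to show that every $N\geq d$ has a shortest expression in which $d$ occurs. Take a shortest expression in which it does not. If $h$ of the summands lie in $q+U$, we can replace them by $d$ and $h-1$ elements of $V$. Otherwise the summands in $q+U$ add up to at most $(h-1)(q+M)\leq d-M^2$. We add to them the summands in $V$, one at a time, until the total first reaches or exceeds $d$. This takes at least $M$ summands, and the total is then $d+\rho$ with $0\leq\rho<M$. We replace all the summands used so far by $d$ and $\rho$ copies of $1$. In both cases the expression does not become longer.
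\end{proof}

\begin{example}
Take $h=2$ and $U=\{0,1\}$. For $V=\{0,1\}$ and $M=1$ we get $\mathcal A=\{0,1,3,4,6\}$, and the curve is not aCM. For $V=\{0,1,2\}$ and $M=2$ we get $\mathcal A=\{0,1,2,8,9,16\}$, and the curve is aCM.
\end{example}

\begin{lemma}\label{lem:sumsets}
Given $h\geq2$ and finite nonempty sets $U,V\subset\N$ with $0,1\in V$ and $2,3\notin V$, it is $\Pi_2^p$-hard to decide whether $hU\subset(h-1)V$.
\end{lemma}
\begin{proof}
The equation in Theorem \ref{thm:facts}(ii) can be written as
$$|\beta|+\sum_i\alpha_i\xi_i=\tau+\sum_j\beta_j(1-\eta_j).$$
After adding summands $\{0\}$, that problem therefore asks whether
\begin{equation}\label{eq:inclusion}
P_1+\dots+P_h\subset Q_1+\dots+Q_{h-1},
\end{equation}
for given sets $P_i,Q_j\subset\N$ with one or two elements each.

Let $\rho_i$ (respectively $\kappa_j$) be the $h\times(h-1)$ matrix with ones in row $i$ (respectively column $j$) and zeros elsewhere. In $\N\times\N^{h\times(h-1)}\times\N$, let $U'$ be the set of elements $(0,\rho_i,a)$ with $1\leq i\leq h$ and $a\in P_i$. Let $V'$ consist of $U'$ together with
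$$(0,0,0),\quad(1,0,0),\quad(0,2\rho_i,a+a')\ \ (a,a'\in P_i),\quad(0,\kappa_j,b)\ \ (b\in Q_j).$$
A sum of $h$ elements of $U'$ in which some index $i$ is repeated lies in $(h-1)V'$, because two of its summands can be merged. The other sums are the elements $(0,\mathbf 1,a)$, where $\mathbf 1$ is the matrix of ones and $a\in P_1+\dots+P_h$.

Suppose that $(0,\mathbf 1,a)$ is a sum of $h-1$ elements of $V'$. The summand $(1,0,0)$ cannot occur. A doubled row, or a row together with a column, would produce an entry at least $2$. Rows alone cannot fill the matrix, as there are $h$ of them. So each column occurs exactly once. Thus $(0,\mathbf 1,a)\in(h-1)V'$ if and only if $a\in Q_1+\dots+Q_{h-1}$, and $hU'\subset(h-1)V'$ is equivalent to \eqref{eq:inclusion}.

Finally, we read the coordinates as the digits of an integer, with the first coordinate as the units digit. We choose a base $\theta\geq4$ that is larger than $h$ times every coordinate occurring in $V'$. No carries arise in sums of at most $h$ terms. So the images $U,V$ of $U',V'$ satisfy $hU\subset(h-1)V$ if and only if \eqref{eq:inclusion} holds. The set $V$ contains $0$ and $1$, and its other elements are multiples of $\theta$.
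\end{proof}

\begin{theorem}\label{thm:pi2}
Deciding whether $X_\Omega$ is aCM is $\Pi_2^p$-complete in each of the following cases:
\begin{itemize}
\item[(i)] $\Omega\subset\cM_{n,d}$, where $n\geq1$ is fixed and $d$ is arbitrary;
\item[(ii)] $\Omega\subset\cM_{n,d}$ is artinian, and $n$ and $d$ are arbitrary.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition \ref{prop:curve} and Lemma \ref{lem:sumsets} give hardness for artinian subsets of $\cM_{1,d}\subset\cM_{n,d}$, and hence in both cases. It remains to recognize the varieties that are not aCM in nondeterministic polynomial time with an $\NP$ oracle.

(i) We guess $u\in\N^r$ with $|u|\leq r^3d^r$ and check that $\widetilde H_c(\Delta_u)\neq0$. This group depends only on the faces with at least $c$ elements. Since $r-c\leq n+1$, there are $O(r^{n+1})$ subsets of $\{1,\dots,r\}$ of that size. We ask the oracle which of them are faces, and we finish by linear algebra.

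(ii) By Lemma \ref{lem:least}, $X_\Omega$ is not aCM if and only if there are $a,b\in\N\Omega$, congruent modulo $d$, whose componentwise minimum is not in $\N\Omega$. We may take $a$ and $b$ minimal in their class. Then every generator occurs fewer than $d$ times in their expressions. We guess these expressions and consult the oracle once.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monomial projections of fixed codimension.}\label{sec:codim}

In fixed codimension, single varieties and families behave very differently. We first give a polynomial algorithm for the former. When both $n$ and $r$ are fixed, the Hilbert series of $k[\Omega]$ is known to be computable in polynomial time \cite{BW}; here neither of them is bounded. The bound $2^c$ in the proof is taken from Peeva and Sturmfels \cite{PS}.

\begin{theorem}\label{thm:codim}
Fix $c\geq1$. For monomial projections $X_\Omega$ of codimension $c$, the depth of $k[\Omega]$ can be computed in polynomial time. In particular, one can decide in polynomial time whether $X_\Omega$ is aCM.
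\end{theorem}
\begin{proof}
Using the Hermite normal form, we compute linear forms $g_1,\dots,g_r$ such that $z\mapsto(g_1(z),\dots,g_r(z))$ is an isomorphism from $\ZZ^c$ onto $\ker A\cap\ZZ^r$. Then $\Delta_u$ is generated by the sets
$$\sigma_u(z)=\{i\mid g_i(z)<u_i\},$$
where $z$ runs over $Z_u=\{z\in\ZZ^c\mid g_i(z)\leq u_i\ \text{for all}\ i\}$.

Put $m=2^c$. For a tuple $\mathbf z=(z_1,\dots,z_m)$ of points of $\ZZ^c$ we define
$$u_i(\mathbf z)=\max_l g_i(z_l),\qquad T_i(\mathbf z)=\{l\mid g_i(z_l)=u_i(\mathbf z)\}.$$
Let $\Delta(\mathbf z)$ be the subcomplex of $\Delta_{u(\mathbf z)}$ generated by the $m$ sets
$$\sigma_{u(\mathbf z)}(z_l)=\{i\mid l\notin T_i(\mathbf z)\}.$$
We call $\mathbf z$ \emph{complete} if $\Delta(\mathbf z)=\Delta_{u(\mathbf z)}$.

We claim that every complex $\Delta_u$ that is not acyclic equals $\Delta(\mathbf z)$ for some complete $\mathbf z$. Choose for each facet of $\Delta_u$ a point of $Z_u$ that gives it. If two of these points were congruent modulo $2$, their midpoint would lie in $Z_u$ and would give the union of the two facets. So there are at most $m$ points, and we list them, with repetitions, in a tuple $\mathbf z$. Since $\Delta_u$ is not a cone, every $i$ is missing from some facet. Hence $u=u(\mathbf z)$, and the claim follows.

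By Proposition \ref{prop:tor}(i), the projective dimension of $k[\Omega]$ is therefore the largest $j$ such that $\widetilde H_{j-1}(\Delta(\mathbf z))\neq0$ for some complete $\mathbf z$.

We divide $\RR^{cm}$ into cells according to the signs of the linear forms $g_i(z_l)-g_i(z_{l'})$. There are $O(r)$ forms and the dimension is fixed. So there are polynomially many cells, and we can list them by linear programming, adding one form at a time. The integral points of a cell are those of a rational polyhedron, obtained by replacing each condition $>0$ by $\geq1$. On a cell, the sets $T_i$ are constant and $u(\mathbf z)$ is linear. In particular $\Delta(\mathbf z)$ is constant. Its homology is that of the nerve of its nonempty generating simplices, and this nerve has at most $m$ vertices.

It remains to decide whether a given cell contains a complete tuple. A tuple $\mathbf z$ is not complete if and only if, for some $z\in Z_{u(\mathbf z)}$, the set $\sigma_{u(\mathbf z)}(z)$ lies in none of the $m$ generating sets. This means that the system
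$$\begin{array}{rll}
u_i(\mathbf z)-g_i(z)&\geq0 & \quad(1\leq i\leq r),\\[4pt]
\displaystyle\sum_{i\,:\,l\in T_i}\bigl(u_i(\mathbf z)-g_i(z)\bigr)&\geq1 & \quad(1\leq l\leq m)
\end{array}$$
has a solution $z\in\ZZ^c$. On the cell this is one linear system in $(\mathbf z,z)$. By Theorem \ref{thm:facts}(iii), we can decide in polynomial time whether it is solvable for all integral points $\mathbf z$ of the cell. We thus obtain the projective dimension, and the Auslander-Buchsbaum formula gives the depth.
\end{proof}

We turn to families.

\begin{definition}
A \emph{linear family} is a finite list $\Omega(t)$ of monomials whose exponents are integer polynomials of degree at most one in $t=(t_1,\dots,t_m)$. We require that, for every $t\in\ZZ_{>0}^m$, the list consists of distinct monomials of the same degree.
\end{definition}

The next lemma shows that the aCM property of a surface in $\PP^4$ can express a multiplication.

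\begin{lemma}\label{lem:product}
Let $\alpha,\beta,\gamma$ be positive integers and let $d\geq\alpha+4\beta+4\gamma$. The surface parameterized by the five monomials $x_0^{d-i-j}x_1^ix_2^j$ with
$$(i,j)\in\{(0,0),\ (0,1),\ (1,\alpha-1),\ (1,\alpha),\ (4\beta,4\gamma-1)\}$$
is aCM if and only if $\gamma=\alpha\beta$.
\end{lemma}
\begin{proof}
The map $(i,j)\mapsto(i,j-(\alpha-1)i)$ sends the first four points to the vertices of the unit square. It sends the fifth point to
$$(p,q)=\bigl(4\beta,\ 4\beta-1+4(\gamma-\alpha\beta)\bigr).$$
So the coordinate ring of the surface is $B[f]$, where $B=k[z,zx,zy,zxy]$ is the coordinate ring of the smooth quadric and $f=zx^py^q$. Let $\mathfrak p$ be the kernel of the map $B[w]\to B[f]$ that sends $w$ to $f$, and put $\mathfrak a=\{g\in B\mid gf\in B\}$.

The ideal $\mathfrak p$ is spanned by binomials $gw^i(w^l-f^l)$, where $g$ and $gf^l$ are monomials of $B$. Since $B$ is normal, $gf^j\in B$ for $0\leq j\leq l$. It follows that $\mathfrak p=(w-f)\,\mathfrak a[w]\cong\mathfrak a[w]$. The ring $B[w]$ is Cohen-Macaulay and $\mathfrak p$ has height one. Hence $B[f]$ is Cohen-Macaulay if and only if $\mathfrak a$ is a maximal Cohen-Macaulay $B$-module.

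A monomial $z^lx^iy^j$ lies in $\mathfrak a$ if and only if
$$0\leq i\leq l-(p-1),\qquad\max(0,-q)\leq j\leq l-\max(0,q-1).$$
Thus $\mathfrak a\cong\bigoplus_lH^0(\PP^1\times\PP^1,\cO(l-a,l-b))$, with $a=p-1$ and $b=\max(-q,q-1)$. By the K\"unneth formula, this module is maximal Cohen-Macaulay if and only if $-1\leq a-b\leq1$. Now $a\equiv q\equiv3\pmod4$. If $q<0$, then $a-b\equiv2\pmod 4$, and also $\gamma\neq\alpha\beta$. If $q>0$, then $a-b=1-4(\gamma-\alpha\beta)$. The result follows.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Let $E$ be a recursively enumerable set of positive integers. There is a linear family $\Omega(t)$, all of whose varieties have the same dimension and the same codimension, such that
$$E=\{t_1\mid X_{\Omega(t)}\ \text{is aCM for some}\ t_2,\dots,t_m\in\ZZ_{>0}\}.$$
Consequently, for suitable fixed values of the dimension and the codimension, no algorithm decides whether a linear family has an aCM member.
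\end{theorem}
\begin{proof}
By the Davis-Putnam-Robinson-Matiyasevich theorem \cite{Mat}, $E$ is the set of first coordinates of the positive integral solutions of an equation $F=F'$, where $F$ and $F'$ are nonzero polynomials with coefficients in $\N$. We introduce a new unknown for each product needed to form their monomials. We obtain a system of $e$ equations $\alpha_i(t)\beta_i(t)=\gamma_i(t)$, in which $\alpha_i,\beta_i,\gamma_i$ are nonzero polynomials of degree at most one with coefficients in $\N$. The last of these equations is $1\cdot F=F'$, which is now linear.

Put $d=\sum_i(\alpha_i+4\beta_i+4\gamma_i)$. For each $i$ we take the five monomials of Lemma \ref{lem:product} in three new variables, and we let $\Omega(t)$ be the union of these lists. Then $k[\Omega(t)]$ is the tensor product of the coordinate rings of the $e$ surfaces. So $X_{\Omega(t)}$ has dimension $3e-1$ and codimension $2e$. It is aCM if and only if all the surfaces are, that is, if and only if $t$ solves the system. For the last assertion, take for $E$ a set that is not recursive and specialize $t_1$.
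\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surfaces parameterized by monomial Togliatti systems.}\label{sec:togliatti}

In this section $k$ has characteristic zero and $n=2$. We address \cite[Problem 5.1]{CMM}, first for arbitrary monomial Togliatti systems and then for minimal ones.

\begin{theorem}\label{thm:togliatti-hard}
Deciding whether the surface $X_\Omega$ parameterized by a given monomial Togliatti system $\Omega$ is aCM is $\Pi_2^p$-complete. The same is true for smooth monomial Togliatti systems.
\end{theorem}
\begin{proof}
The upper bound is part of Theorem \ref{thm:pi2}. For hardness, take $h,U,V$ as in Lemma \ref{lem:sumsets}, and construct $\mathcal A$ as in Proposition \ref{prop:curve} with $M=\max(U\cup V\cup\{2\})$. None of $2$, $3$, $d-2$, $d-1$ belongs to $\mathcal A$. Put
$$\Omega=\Omega_{\mathcal A}\cup\{x_0^{d-1}x_2,\ x_2^d\}.$$
This set is artinian and has at most $d-1$ elements. It contains $x_0^d$, $x_0^{d-1}x_1$ and $x_0^{d-1}x_2$, so it is a Togliatti system.

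The convex hull of $\cM_{2,d}\setminus\Omega$ is the hexagon cut out of the triangle of monomials by $a_0\leq d-2$, $a_1\leq d-1$ and $a_2\leq d-1$. At each of its vertices, the primitive edge directions form a lattice basis. The vertex and its two neighbours on the edges belong to $\cM_{2,d}\setminus\Omega$, because $2,3,d-2,d-1\notin\mathcal A$. So the variety parameterized by $\cM_{2,d}\setminus\Omega$ is covered by six affine planes, and the system is smooth.

Finally, $(x_0^{d-1}x_2)^d=(x_0^d)^{d-1}x_2^d$. Hence $k[\Omega]$ is a free module over the polynomial ring $k[\Omega_{\mathcal A}][x_2^d]$, with basis $(x_0^{d-1}x_2)^j$ for $0\leq j<d$. Thus $X_\Omega$ is aCM if and only if $C_{\mathcal A}$ is, that is, if and only if $hU\subset(h-1)V$.
\end{proof}

The systems in this proof are not minimal. Minimal systems turn out to be much more rigid.

\begin{definition}
A \emph{circuit} is a set of monomials of the same degree that is linearly dependent on the line $x_0+x_1+x_2=0$ and is minimal with this property. It is \emph{primitive} if its monomials have no common factor.
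\end{definition}

Every circuit has the form $x^pJ$, with $p\in\N^3$ and $J$ a primitive circuit. The degree bound in the next lemma is a case of the theorem of Brownawell and Masser \cite{BM} and Voloch \cite{Vol}. We recall its short proof.

\begin{lemma}\label{lem:circuit}
Let $J$ be a primitive circuit consisting of $s$ monomials of degree $\delta$. Then $\delta\leq\binom{s-1}2$, and $J$ spans a lattice of rank $3$.
\end{lemma}
\begin{proof}
Put $b=\binom{s-1}2$. Any $s-1$ elements of $J$ form a basis of the same linear series on the line. By the Pl\"ucker formula, its total ramification is $(s-1)(\delta-s+2)=(s-1)\delta-2b$. At the point $x_i=0$ we use a basis that omits a monomial not divisible by $x_i$. We find that the ramification weight there is at least $n_i-b$, where $n_i$ is the sum of the exponents of $x_i$ in $J$. Since $n_0+n_1+n_2=s\delta$, we get $s\delta-3b\leq(s-1)\delta-2b$, that is, $\delta\leq b$.

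If the rank were smaller than $3$, the points of $J$ would be collinear. Up to a common factor, they would then be distinct powers of a Laurent monomial $f\neq1$ of degree zero. But $f$ is not constant on the line, so its powers are linearly independent there.
\end{proof}

Let $\Omega$ be a minimal monomial Togliatti system with $r$ elements. It contains a circuit, and this circuit together with the pure powers is again a Togliatti system. Therefore
\begin{equation}\label{eq:shape}
\Omega=\{x_0^d,x_1^d,x_2^d\}\cup x^pJ,
\end{equation}
where $J$ is a primitive circuit with at most $r$ elements. By Lemma \ref{lem:circuit}, $J$ belongs to a finite list that depends only on $r$.

\begin{proposition}\label{prop:cluster}
Let $J\subset\cM_{2,\delta}$ span a lattice of rank $3$. There is a constant $C$ with the following property. Suppose that $d>C$, that $p\in\N^3$ satisfies $|p|=d-\delta$, and that
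\begin{equation}\label{eq:nonresonant}
\zeta\cdot p\not\equiv0\pmod d\qquad\text{for all nonzero}\ \zeta\in\ZZ^3\cap[-C,C]^3.
\end{equation}
Then the surface parameterized by the set \eqref{eq:shape} is aCM.
\end{proposition}
\begin{proof}
Let $\Lambda=\ZZ J$ and let $\mu$ be its index in $\ZZ^3$. We have $\mu\ZZ^3\subset\Lambda$, so $\delta$ divides $\mu$. Consider the homomorphism
$$T\colon\Lambda\to\ZZ^3,\qquad T(a)=a+\frac{|a|}{\delta}\,p.$$
Then $\N\Omega=T(\N J)+d\N^3$. Put $\Lambda_0=T^{-1}(d\ZZ^3)$. Since $T(\mu p)=(\mu/\delta)\,dp$, the lattice $\Lambda_0$ contains $\mu(\ZZ p+d\ZZ^3)$.

\medskip
\noindent\emph{Claim.} For a suitable $C$, every coset of $\Lambda_0$ in $\Lambda$ contains an element $a\in\N J$ with $|a|<d$.

\medskip
\noindent\emph{Proof of the claim.} Choose a closed cube $W=v+[-\eta,\eta]^3$, with $\eta>0$, in the interior of the cone spanned by $J$, such that $|a|<1$ for all $a\in W$. The semigroup $\N J$ contains a translate of the set of all points of $\Lambda$ in this cone. Hence $\Lambda\cap dW\subset\N J$ for all large $d$, where $dW$ is the dilated cube.

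By uniform approximation, there is a real trigonometric polynomial $\varphi$ on $\RR^3/\ZZ^3$ that has constant term $1$ and is negative outside the image of $[-\eta/\mu,\eta/\mu]^3$. We take $C$ so large that all frequencies of $\varphi$ lie in $[-C,C]^3$ and that $\Lambda\cap dW\subset\N J$ for $d>C$. This choice depends only on $J$.

Let $a'\in\Lambda$ and put $y=(a'/d-v)/\mu$. By \eqref{eq:nonresonant},
$$\frac1d\sum_{j=0}^{d-1}\varphi\Bigl(y+\frac{jp}d\Bigr)=1.$$
So some term is positive, and there is $w\in\ZZ p+d\ZZ^3$ with $y+w/d\in[-\eta/\mu,\eta/\mu]^3$. Then $a=a'+\mu w$ lies both in $a'+\Lambda_0$ and in $dW$. This proves the claim.

\medskip
In a given coset, choose $a\in\N J$ with $|a|$ minimal. By the claim, $|a|<d$. For any $b\in\N J$ in the same coset,
$$T(b)-T(a)=b-a+\frac{|b|-|a|}{\delta}\,p\geq-a.$$
The entries of this vector are multiples of $d$ and are larger than $-d$, so they are nonnegative. Thus $T(a)$ is the least element of its congruence class in $\N\Omega$. Every class arises from a coset in this way, and Lemma \ref{lem:least} applies.
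\end{proof}

\begin{theorem}\label{thm:almost-all}
Fix $r\geq6$. As $d\to\infty$, there are at least $d^2/2-O(d)$ minimal monomial Togliatti systems $\Omega\subset\cM_{2,d}$ with $r$ elements, and $X_\Omega$ is aCM for all but $O(d)$ of them.
\end{theorem}
\begin{proof}
We first count the exceptions. By \eqref{eq:shape} and Proposition \ref{prop:cluster}, it suffices to fix one of finitely many pairs $(J,\zeta)$ and to count the vectors $p\in\N^3$ with $|p|=d-\delta$ and $\zeta\cdot p\equiv0\pmod d$. If $\zeta=(j,j,j)$ with $j\neq0$, the congruence says that $d$ divides $j\delta$, which is impossible for large $d$. Otherwise $\zeta\cdot p$ is not constant on the plane $|p|=d-\delta$. Its value is one of at most $2C+1$ multiples of $d$. So $p$ lies on one of at most $2C+1$ lines, and each line contains at most $d+1$ admissible points.

For the lower bound, put $\delta=r-5$ and
$$J=\{x_0^\delta,\ x_0^{\delta-1}x_1,\ \dots,\ x_1^\delta,\ x_2^\delta\}.$$
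By the binomial theorem, $J$ is a primitive circuit with $r-3$ elements. Let $d$ be large, and take $p$ with $|p|=d-\delta$ and all entries larger than $b=\binom{r-1}2$. There are $d^2/2-O(d)$ such vectors, and they give distinct Togliatti systems \eqref{eq:shape} with $r$ elements. By Lemma \ref{lem:circuit}, the exponents of a given variable in a circuit contained in $\Omega$ differ by at most $b$. So no such circuit contains a pure power, and $x^pJ$ is the only one. Hence $\Omega$ is minimal.
\end{proof}

\begin{remark}
Exceptions do occur. The six quintics
$$x_0^5,\ x_1^5,\ x_2^5,\ x_0^3x_1x_2,\ x_0^2x_1^2x_2,\ x_0x_1^3x_2$$
form a circuit, and hence a minimal Togliatti system. It is shown in \cite[Section 5]{CMM} that their surface is not aCM.
\end{remark}

\end{document}
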